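\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Var{\mathop{\mathrm{Var}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\def\eps{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\msc}{m_{\rm sc}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the mesoscopic Central Limit Theorems for Dyson's Brownian motion}
\author{Claude}
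\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duits and Johansson described how mesoscopic linear statistics of Dyson's Brownian motion with $\beta=2$ approach equilibrium. We give a short and self-contained proof of their Central Limit Theorem in its full form: test functions with one continuous derivative, all mesoscopic scales including the critical one, and convergence of the moment generating function uniformly in the initial points. The only a priori estimate is a Gaussian tail bound for the Stieltjes transform, without logarithmic loss, which we obtain by following the transform and its derivative along a single straight line. The theorems for independent random initial points follow from the same computation. We also correct two constants in the original statements.
\end{abstract}

\tableofcontents

\section{Introduction}

Dyson's Brownian motion \cite{Dyson} with $\beta=2$ is the system of $n$ repelling particles
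\[
\dd x_i=\frac{\dd B_i}{\sqrt n}-x_i\,\dd t+\frac1n\sum_{j\ne i}\frac{\dd t}{x_i-x_j},\qquad 1\le i\le n,
\]
driven by independent Brownian motions $B_i$. If the particles start at $\xi_1^{(n)},\dots,\xi_n^{(n)}$, then at time $t$ they are distributed as the eigenvalues of
\begin{equation}\label{eq:model}
M_n(t)=\ee^{-t}\,\Xi_n+\sqrt{1-\ee^{-2t}}\,X_n,\qquad \Xi_n=\diag(\xi_1^{(n)},\dots,\xi_n^{(n)}),
\end{equation}
where $X_n$ is a GUE matrix with $\EE|(X_n)_{ij}|^2=1/2n$. We take \eqref{eq:model} as the definition of the model. In equilibrium the limiting density is the semi-circle law $\frac1\pi\sqrt{2-x^2}$.

Dyson predicted that short length scales relax before long ones. To test this, fix
\begin{equation}\label{eq:para}
0<\alpha,\gamma<1,\quad \tau>0,\quad |x_*|<\sqrt2,\qquad\text{and put}\quad b=\sqrt{2-x_*^2},\quad t=\frac{\tau}{b\,n^{\gamma}}.
\end{equation}
For a real-valued function $f$ of compact support, consider the linear statistic
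\[
Y_n(f)=\sum_{j=1}^n f\big(n^\alpha(x_j(t)-x_*)\big).
\]
Duits and Johansson \cite{DJ} proved that, for regular deterministic initial points, $Y_n(f)$ has the Gaussian fluctuations of the GUE if $\alpha>\gamma$, Gaussian fluctuations with a smaller variance if $\alpha=\gamma$, and vanishing variance if $\alpha<\gamma$. They also determined the fluctuations for independent random initial points. Their proof combines a steepest descent analysis of the correlation kernel, trace estimates for a Fredholm determinant, the logarithmic Sobolev inequality and an iteration of loop equations.

The simplest later approach that we know is that of Huang and Landon \cite{HL}. They apply It\^o's formula to the Stieltjes transform along the characteristics of the complex Burgers equation; see also \cite{Bou,vSW} for this method, and \cite{Ca,Isr,RS} for earlier uses of stochastic calculus on the macroscopic scale. They allow all $\beta\geq1$, general potentials and more general initial points. On the other hand, they obtain convergence in distribution, for $\alpha>\gamma$ and for test functions with more than one derivative, so that the theorem of \cite{DJ} is only partly recovered. Their argument rests on a local law that is proved on a whole spectral domain at once and loses a power of $\log n$. Related mesoscopic limit theorems are in \cite{LSY} and in \cite[Section 7]{LLS}. The latter splits a linear statistic into a Gaussian term and a statistic of the initial data, as we do in Section \ref{sec:random}.

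We take the use of characteristics from \cite{HL}, and show that the whole theorem needs only a small part of that machinery. There are two steps. First we prove a local law at one point, using one characteristic and one stopping time. There is no net, no union bound and no induction on scales, and no logarithm is lost. Then we apply It\^o's formula along parallel lines of a fixed slope. This writes $Y_n(f)$ as a constant, plus a martingale with an explicit bracket, plus an error that is a total derivative and hence costs exactly one derivative of $f$. Nothing from random matrix theory is used as an input.

\section{Statement of results}\label{sec:results}

\subsection{Assumptions on $\xi_j^{(n)}$}

It is convenient to scale out the confining drift. Let $(H_s)_{s\geq0}$ be the Hermitian Brownian motion with $H_0=\Xi_n$ and $\dd H_{ij}\,\dd H_{kl}=n^{-1}\delta_{il}\delta_{jk}\,\dd s$, and put
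\[
T=\tfrac12(\ee^{2t}-1),\qquad E=\ee^tx_*,\qquad \ell=\ee^tn^{-\alpha}.
\]
Then $M_n(t)$ has the law of $\ee^{-t}H_T$, so we may assume that
\begin{equation}\label{eq:g}
Y_n(f)=\Tr g(H_T),\qquad g(x)=f\big((x-E)/\ell\big).
\end{equation}
Note that $bT\sim\tau n^{-\gamma}$, $\ell\sim n^{-\alpha}$ and $E=x_*+\mathcal O(T)$. For $\Im z>0$ we write
\[
G_s(z)=(H_s-z)^{-1},\qquad m_s(z)=\frac1n\Tr G_s(z),\qquad \msc(z)=-z+\ii\sqrt{2-z^2},
\]
and a prime denotes the derivative in $z$. The function $\msc$ is the Stieltjes transform of the semi-circle law. It continues analytically through $(-\sqrt2,\sqrt2)$, and we set
\[
w_*=\msc(x_*)=-x_*+\ii b.
\]

The class $\mathcal C(U,A,\delta)$ of initial points in \cite{DJ} is defined by
\begin{equation}\label{eq:DJclass}
|m_0(\zeta)-\msc(\zeta)|\le\frac{An^\delta}{\sqrt{n\Im\zeta}}\qquad\text{for }\Re\zeta\in U,\ \Im\zeta\ge1/n.
\end{equation}
Here $U\ni x_*$ is an open interval, $A>0$ and $0<\delta<\frac12\frac{1-\gamma}{1+\gamma}$. We need less. Fix $r>0$ so small that $[x_*-3r,x_*+3r]\subset U\cap(-\sqrt2,\sqrt2)$ and $|\msc(\zeta)-w_*|\le b/8$ for $|\zeta-x_*|\le3r$. Fix also $0<\kappa\le\min(\alpha,\gamma)$. Our only assumption is
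\begin{equation}\label{eq:H}
|m_0(\zeta)-\msc(\zeta)|\le n^{-\kappa}\qquad\text{for }|\zeta-x_*|\le3r,\ \Im\zeta\ge bT/8.
\end{equation}
If we choose $\kappa<\frac{1-\gamma}2-\delta$, then \eqref{eq:DJclass} implies \eqref{eq:H} for large $n$.

Throughout, $n$ is sufficiently large. The constants $c,C>0$, the threshold for $n$ and all rates of convergence depend only on $f$, $r$, $\kappa$ and the parameters in \eqref{eq:para}.

\subsection{Deterministic initial points}

Let $\hat f(\omega)=(2\pi)^{-1/2}\int f(x)\ee^{-\ii\omega x}\,\dd x$, and define
\begin{align}
\sigma_\infty(f)^2&=\frac1{2\pi}\int|\hat f(\omega)|^2|\omega|\,\dd\omega=\frac1{4\pi^2}\iint\left(\frac{f(u)-f(v)}{u-v}\right)^2\dd u\,\dd v,\nonumber\\
\sigma_\tau(f)^2&=\frac1{2\pi}\int|\hat f(\omega)|^2|\omega|\big(1-\ee^{-2\tau|\omega|}\big)\,\dd\omega.\label{eq:sigmatau}
\end{align}
The following is the main theorem of \cite{DJ} together with the asymptotics of the variance (Theorems 2.3 and 2.1 there). For the value of $\sigma_\tau(f)^2$, see Remark \ref{rem:constants}.

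\begin{theorem}\label{th:main}
Let $f\in C_c^1(\R)$, and let $\sigma^2$ equal $\sigma_\infty(f)^2$ if $\alpha>\gamma$, $\sigma_\tau(f)^2$ if $\alpha=\gamma$, and $0$ if $\alpha<\gamma$. Then, as $n\to\infty$, we have $\Var Y_n(f)=\sigma^2+o(1)$ and
\[
\EE\big[\exp\lambda\big(Y_n(f)-\EE Y_n(f)\big)\big]=\ee^{\frac12\lambda^2\sigma^2}(1+o(1)).
\]
This holds uniformly for $\lambda$ in compact subsets of $\C$ and for initial points satisfying \eqref{eq:H}, and thus uniformly on $\mathcal C(U,A,\delta)$. In particular, $Y_n(f)-\EE Y_n(f)\to N(0,\sigma^2)$ in distribution.
\end{theorem}

\subsection{A concentration inequality}

We compare $m_s$ with a deterministic function on the domain
\[
\mathcal D=\{(s,z)\ :\ 0\le s\le T,\ |z-x_*|\le r,\ \Im z+bs\ge bT/2\}.
\]

\begin{lemma}\label{lem:u}
Assume \eqref{eq:H}. For $(s,z)\in\mathcal D$, the map $w\mapsto m_0(z+sw)$ sends the disc $|w-w_*|\le b/4$ into itself and has Lipschitz constant at most $1/2$ there. Its fixed point $u_s(z)$ is smooth in $(s,z)$ and analytic in $z$, and
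\begin{gather}
\partial_su_s=u_su_s',\qquad u_0=m_0,\label{eq:burgers}\\
|u_s(z)-w_*|\le C\big(n^{-\kappa}+|z-x_*|\big),\qquad T\,|m_0'(z+su_s(z))|\le\tfrac12.\label{eq:ubounds}
\end{gather}
\end{lemma}

The fixed point equation is Pastur's equation \cite{Pas} for the free convolution with a semi-circle law \cite{Bia}, but we use nothing beyond the lemma.

\begin{proposition}\label{prop:conc}
Assume \eqref{eq:H}. Let $(s,z)\in\mathcal D$ with $|\Re z-x_*|\le r/2$ and $\eta=\Im z>0$. Then
\[
\PP\big(|m_s(z)-u_s(z)|\ge v\big)\le2\exp\big(-c\,(n\eta v)^2\big)\qquad\text{for all }v>0.
\]
\end{proposition}

For $\beta$-ensembles in equilibrium, a bound of this kind was derived from the loop equations by Bourgade, Mody and Pain \cite{BMP}, who also used it to smoothen rough test functions close to the microscopic scale. For the GOE and GUE, a proof by characteristics of a high probability bound with a factor $\sqrt{\log n}$ is given in \cite[Appendix C]{HK}. Our proof treats $m_s$ and $m_s'$ as a single vector-valued process whose drift, after rescaling, never points away from the origin. We are not aware of an earlier use of this device.

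\subsection{Random initial points}

Let $P_y(x)=\frac1\pi\frac y{x^2+y^2}$ be the Poisson kernel and $\mu_k(f)=\int x^kf(x)\,\dd x$. The next result consists of Theorems 2.5 and 2.6 of \cite{DJ}, where $f\in C_c^\infty(\R)$ is assumed.

\begin{theorem}\label{th:random}
Let the $\xi_j^{(n)}$ be independent, with the semi-circle law, and independent of $X_n$. Let $f\in C_c^1(\R)$ and $\overline Y_n=Y_n(f)-\EE Y_n(f)$, where the expectation includes the initial points. The following limits hold in distribution.
\begin{enumerate}
\item If $\alpha<\gamma$, then $n^{-(1-\alpha)/2}\,\overline Y_n\to N(0,\frac b\pi\|f\|_2^2)$.
\item If $\alpha=\gamma$, then $n^{-(1-\alpha)/2}\,\overline Y_n\to N(0,\frac b\pi\|P_\tau*f\|_2^2)$.
\item Let $\alpha>\gamma$, and let $p\ge0$ be the first index with $\mu_p(f)\ne0$. Put
\[
\alpha_p=\frac{(2p+1)\gamma+1}{2p+2},\qquad S_p(f)=\frac{b\,(2p)!\,\mu_p(f)^2}{2\pi^2(p!)^2\,4^p\,\tau^{2p+1}}.
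\]
Then
\begin{align*}
n^{-(1-\alpha+(2p+1)(\gamma-\alpha))/2}\,\overline Y_n&\to N(0,S_p(f))&&\text{if }\alpha<\alpha_p,\\
\overline Y_n&\to N(0,S_p(f)+\sigma_\infty(f)^2)&&\text{if }\alpha=\alpha_p,\\
\overline Y_n&\to N(0,\sigma_\infty(f)^2)&&\text{if }\alpha>\alpha_p.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Further remarks}

\begin{remark}\label{rem:constants}
Two constants above differ from those printed in the arXiv version of \cite{DJ}. In both cases the computations of that paper confirm our values.

For $\alpha=\gamma$, Section 3.3 of \cite{DJ} arrives at the limiting variance
\[
\frac1{8\pi^2}\iint\left(\frac{f(u)-f(v)}{u-v}\right)^2W(u-v)\,\dd u\,\dd v,\qquad W(x)=2-\frac{x^2}{(x+2\ii\tau)^2}-\frac{x^2}{(x-2\ii\tau)^2}.
\]
This equals \eqref{eq:sigmatau}, because $(x\pm2\ii\tau)^{-2}=-\int_0^\infty\omega\ee^{\pm\ii\omega x-2\tau\omega}\,\dd\omega$. The printed formula comes from replacing $W(x)$ by $8\tau^2/(x^2+4\tau^2)$. That is a slip: at $x=2\tau$ the two expressions equal $2$ and $1$.

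The printed $S_p(f)$ has $4^{2p}$ in place of $4^p$. The calculation following Theorem 2.6 of \cite{DJ} gives $4^p$.
\end{remark}

\begin{remark}
The class $C_c^1(\R)$ is the reason why we need Proposition \ref{prop:conc} without any loss. Smoothening $g$ on the scale $y$ will cost $o(ny)$, with no rate, and the nonlinear term in It\^o's formula will cost $1/(ny)$. Both can be made small, but there is no room for an additional logarithm.
\end{remark}

\subsection{Overview of the rest of the paper}

Section \ref{sec:main} derives Theorem \ref{th:main} from Lemma \ref{lem:u} and Proposition \ref{prop:conc}. These two are proved in Section \ref{sec:conc}, which completes the deterministic case. Section \ref{sec:random} contains the proof of Theorem \ref{th:random}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Preliminaries}

For adapted matrices $B_1,B_2$ we have
\begin{equation}\label{eq:rules}
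\dd H\,B_1\,\dd H=\tfrac1n(\Tr B_1)\,\dd s,\qquad \Tr(B_1\,\dd H)\Tr(B_2\,\dd H)=\tfrac1n\Tr(B_1B_2)\,\dd s.
\end{equation}
It\^o's formula reads $\dd G=-G\,\dd H\,G+G\,\dd H\,G\,\dd H\,G$, and taking the trace gives
\begin{equation}\label{eq:ito}
\dd m_s(z)=m_s(z)m_s'(z)\,\dd s-\tfrac1n\Tr\big(G_s(z)^2\,\dd H_s\big).
\end{equation}

We measure errors in the norm $\|X\|_*=\sup_{k\ge1}k^{-1}(\EE|X|^k)^{1/k}$. Since $k^k\le\ee^kk!$,
\begin{equation}\label{eq:expmom}
\EE\,\ee^{|X|}\le\sum_{k\ge0}(\ee\|X\|_*)^k.
\end{equation}
Integrating the tail in Proposition \ref{prop:conc} gives $(\EE|m_s-u_s|^k)^{1/k}\le C\sqrt k/(n\eta)$. Hence, under the conditions of that proposition,
\begin{equation}\label{eq:star}
\|m_s(z)-u_s(z)\|_*\le\frac C{n\eta},\qquad\big\|(m_s(z)-u_s(z))^2\big\|_*\le\frac C{(n\eta)^2}.
\end{equation}

Fix $K\ge1$ with $\supp f\subset[-K,K]$. Then $g$ is supported in $I=[E-K\ell,E+K\ell]$, and $\|g'\|_1=\|f'\|_1$.

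\subsection{Smoothening the test function}

As in \cite{DJ,SW}, we pass to the Stieltjes transform by means of the Poisson kernel:
\[
L(y):=\Tr(P_y*g)(H_T)=\frac n\pi\Im\int g(x)\,m_T(x+\ii y)\,\dd x.
\]
The tails of $P_y$ are too heavy for our purposes. We remove them by one step of Richardson extrapolation.

\begin{lemma}\label{lem:smooth}
There is a sequence $y_n$, independent of the initial points, such that $ny_n\to\infty$, $ny_n\le\log n$ and
\[
\|Y_n(f)-2L(y_n)+L(2y_n)\|_*\to0.
\]
\end{lemma}

\begin{proof}
The kernel
\[
\Pi_\eps(x)=2P_\eps(x)-P_{2\eps}(x)=\frac{6\eps^3}{\pi(x^2+\eps^2)(x^2+4\eps^2)}
\]
is an even probability density with a finite first moment. If $\omega_{f'}$ is the modulus of continuity of $f'$, then
\[
\frac{|\Pi_\eps*f(x)-f(x)|}\eps=\left|\int\Pi_1(v)\frac{f(x+\eps v)-f(x)-\eps vf'(x)}\eps\,\dd v\right|\le\int\Pi_1(v)|v|\,\omega_{f'}(\eps|v|)\,\dd v,
\]
which tends to $0$ as $\eps\downarrow0$. For $|x|\ge2K$ the left-hand side is also at most $C\eps^2x^{-4}$. Therefore
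\[
\varrho(\eps):=\eps^{-1}\sup_x\,(1+x^2)|\Pi_\eps*f(x)-f(x)|\to0\qquad\text{as }\eps\downarrow0.
\]
Taking $\eps=y/\ell$ and summing over the eigenvalues of $H_T$, we find
\[
|Y_n(f)-2L(y)+L(2y)|\le ny\,\varrho(y/\ell)\,\Im m_T(E+\ii\ell).
\]
By \eqref{eq:star}, $\|m_T(E+\ii\ell)\|_*\le C$. Let $\varrho_n$ be the supremum of $\varrho(\eps)$ over $\eps\le(\log n)/(n\ell)$. Then $\varrho_n\to0$, and we can take $ny_n=\min(\log n,\varrho_n^{-1/2})$.
\end{proof}

\subsection{A martingale decomposition}

Put
\begin{equation}\label{eq:Lambda}
\Lambda(y)=\frac n\pi\Im\int g(x)\,u_T(x+\ii y)\,\dd x,\qquad\Lambda_n=2\Lambda(y_n)-\Lambda(2y_n).
\end{equation}
These numbers are determined by the initial points.

\begin{proposition}\label{prop:decomp}
We have $Y_n(f)=\Lambda_n+N_n+R_n$, where $N_n$ is the value at time $T$ of a real continuous martingale starting at $0$. Its bracket $\langle N_n\rangle$ at time $T$ is bounded for each $n$, and
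\[
\|R_n\|_*\to0,\qquad\|\langle N_n\rangle-\sigma^2\|_*\to0.
\]
\end{proposition}

\begin{proof}
For $x\in I$, $y\in[y_n,2y_n]$ and $0\le s\le T$, let
\[
z_s=z_s(x,y)=x+\ii y+(T-s)w_*,\qquad\eta_s=y_n+b(T-s),\qquad\eps_s=n^{-\kappa}+\frac1{n\eta_s},
\]
so that $\eta_s\le\Im z_s\le2\eta_s$. Define also
\[
Q_s=\tfrac12(m_s-w_*)^2-\tfrac12(u_s-w_*)^2=\tfrac12(m_s-u_s)^2+(m_s-u_s)(u_s-w_*).
\]
If $|\zeta-z_s|\le\eta_s/2$, then $\Im\zeta\ge\eta_s/2$ and $|\zeta-x_*|\le Cn^{-\kappa}$, and so $(s,\zeta)\in\mathcal D$. Thus \eqref{eq:ubounds}, \eqref{eq:star} and Cauchy's formula on this disc give
\begin{equation}\label{eq:three}
\|m_s(z_s)-w_*\|_*\le C\eps_s,\qquad\|m_s'(z_s)\|_*\le C\frac{\eps_s}{\eta_s},\qquad n\|Q_s(z_s)\|_*\le C\frac{\eps_s}{\eta_s}.
\end{equation}
Both errors below will be bounded by a constant times
\begin{equation}\label{eq:err}
\int_0^T\frac{\eps_s}{\eta_s}\,\dd s\le C\left(n^{-\kappa}\log n+\frac1{ny_n}\right)\to0.
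\end{equation}

\emph{Step 1. The decomposition.} By \eqref{eq:ito}, \eqref{eq:burgers} and $\partial_sz_s=-w_*$,
\[
\dd\big[(m_s-u_s)(z_s)\big]=Q_s'(z_s)\,\dd s-\tfrac1n\Tr\big(G_s'(z_s)\,\dd H_s\big),
\]
and $m_0-u_0=0$. Both terms on the right are derivatives with respect to $x$. We integrate over $s$, then against $\frac n\pi g(x)\,\dd x$, integrate by parts in $x$ and take imaginary parts. For fixed $n$ all integrands are bounded, so the order of integration may be changed. The result is $L(y)=\Lambda(y)+N(y)+R(y)$, where
\begin{align*}
N(y)&=\frac1\pi\int_0^T\Tr\left[\left(\int g'(x)\Im G_s(z_s)\,\dd x\right)\dd H_s\right],\\
R(y)&=-\frac n\pi\Im\int_0^T\!\!\int g'(x)\,Q_s(z_s)\,\dd x\,\dd s.
\end{align*}
By \eqref{eq:three}, \eqref{eq:err} and $\|g'\|_1=\|f'\|_1$ we have $\|R(y)\|_*\to0$. Set $N_n=2N(y_n)-N(2y_n)$ and $R_n=Y_n(f)-\Lambda_n-N_n$. Then $\|R_n\|_*\to0$ by Lemma \ref{lem:smooth}.

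\emph{Step 2. The bracket.} Let $y,\tilde y\in\{y_n,2y_n\}$, $z=z_s(x,y)$ and $\tilde z=z_s(\tilde x,\tilde y)$. By \eqref{eq:rules},
\[
\langle N(y),N(\tilde y)\rangle=\frac1{\pi^2}\int_0^T\!\!\iint g'(x)g'(\tilde x)\,\frac1n\Tr\big(\Im G_s(z)\Im G_s(\tilde z)\big)\,\dd x\,\dd\tilde x\,\dd s,
\]
which is bounded for fixed $n$. The resolvent identity gives
\[
\frac1n\Tr\big(\Im G_s(z)\Im G_s(\tilde z)\big)=\frac12\Re\left(\frac{m_s(z)-\overline{m_s(\tilde z)}}{z-\overline{\tilde z}}-\frac{m_s(z)-m_s(\tilde z)}{z-\tilde z}\right).
\]
The second quotient is the average of $m_s'$ over the segment from $z$ to $\tilde z$, and \eqref{eq:three} applies at each point of this segment. So its norm is at most $C\eps_s/\eta_s$. In the first quotient, the denominator is $x-\tilde x+\ii h_s$ with $h_s=y+\tilde y+2b(T-s)\ge2\eta_s$. Replacing the numerator by $w_*-\overline{w_*}=2\ii b$ therefore also costs at most $C\eps_s/\eta_s$. What remains of the right-hand side is $\pi bP_{h_s}(x-\tilde x)$. By \eqref{eq:err}, the bracket $\langle N(y),N(\tilde y)\rangle$ differs by $o(1)$ in the norm $\|\cdot\|_*$ from
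\begin{multline*}
\frac b\pi\int_0^T\!\!\iint g'(x)g'(\tilde x)P_{h_s}(x-\tilde x)\,\dd x\,\dd\tilde x\,\dd s=\frac b\pi\int_0^T\!\!\int\omega^2|\hat g(\omega)|^2\ee^{-h_s|\omega|}\,\dd\omega\,\dd s\\
=\frac1{2\pi}\int|\omega||\hat f(\omega)|^2\,\ee^{-(y+\tilde y)|\omega|/\ell}\big(1-\ee^{-2bT|\omega|/\ell}\big)\,\dd\omega.
\end{multline*}
Now $y_n/\ell\to0$, while $bT/\ell$ tends to $\infty$, $\tau$ or $0$ according as $\alpha>\gamma$, $\alpha=\gamma$ or $\alpha<\gamma$. By dominated convergence, the last integral tends to $\sigma^2$ for each choice of $y,\tilde y$. Hence $\langle N_n\rangle\to(4-4+1)\sigma^2=\sigma^2$ in the norm $\|\cdot\|_*$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
By Proposition \ref{prop:decomp}, $Y_n(f)-\EE Y_n(f)=N_n+R_n-\EE R_n$. The statement on the variance follows, since $\EE N_n^2=\EE\langle N_n\rangle\to\sigma^2$ and $\EE R_n^2\to0$.

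For $\lambda\in\C$ let $\mathcal E_\lambda=\exp(\lambda N_n-\frac12\lambda^2\langle N_n\rangle)$. The bracket is bounded, so $\EE\,\mathcal E_\lambda=1$. We have
\[
\ee^{\lambda(Y_n(f)-\EE Y_n(f))-\frac12\lambda^2\sigma^2}=\mathcal E_\lambda\,\ee^{X},\qquad X=\lambda(R_n-\EE R_n)+\tfrac12\lambda^2(\langle N_n\rangle-\sigma^2).
\]
Let $\lambda$ range over a compact set. Then $\|X\|_*\to0$, so that $\EE|\ee^X-1|^2\le\EE\,\ee^{2|X|}-1\to0$ by \eqref{eq:expmom}. Moreover $|\mathcal E_\lambda|^2\le(\mathcal E_{4\Re\lambda})^{1/2}\,\ee^{3|\lambda|^2\langle N_n\rangle}$. By the Cauchy--Schwarz inequality and \eqref{eq:expmom}, applied to a multiple of $\langle N_n\rangle-\sigma^2$, this gives $\EE|\mathcal E_\lambda|^2\le(\EE\,\ee^{6|\lambda|^2\langle N_n\rangle})^{1/2}\le C$. Consequently
\[
\big|\EE[\mathcal E_\lambda\ee^X]-1\big|^2\le\EE|\mathcal E_\lambda|^2\;\EE|\ee^X-1|^2\to0.
\]
All estimates depend on the initial points only through \eqref{eq:H}, which gives the uniformity.
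\end{proof}

\section{Proof of Lemma \ref{lem:u} and Proposition \ref{prop:conc}}\label{sec:conc}

\subsection{The fixed point}

\begin{proof}[Proof of Lemma \ref{lem:u}]
Let $(s,z)\in\mathcal D$, $|w-w_*|\le b/4$ and $\zeta=z+sw$. Then $|w|\le2$, $|\zeta-x_*|\le2r$ and $\Im\zeta\ge bT/4$. By \eqref{eq:H} and Cauchy's estimate on a circle of radius $bT/8$,
\[
|m_0(\zeta)-w_*|\le n^{-\kappa}+\frac b8\le\frac b4,\qquad T|m_0'(\zeta)|\le\frac8b\,n^{-\kappa}+CT\le\frac12.
\]
So the map is a contraction of the disc, and the second bound in \eqref{eq:ubounds} holds. The first follows from $|m_0(\zeta)-w_*|\le n^{-\kappa}+C|\zeta-x_*|$ and $T\le Cn^{-\kappa}$. By the implicit function theorem, $u_s(z)$ is smooth and analytic in $z$. With $m_0'$ evaluated at $z+su_s(z)$, we get $u_s'=m_0'/(1-sm_0')$ and $\partial_su_s=u_sm_0'/(1-sm_0')$, which proves \eqref{eq:burgers}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}

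With $\eta=\Im z$, we have $\|G_s\|\le1/\eta$ and $\frac1n\Tr|G_s|^2=\Im m_s/\eta$. Hence, for $k\ge2$,
\begin{equation}\label{eq:ward}
\frac1n\Tr|G_s|^k\le\frac{\Im m_s}{\eta^{k-1}},\qquad|m_s'|\le\frac{\Im m_s}\eta,\qquad|m_s''|\le\frac{2\Im m_s}{\eta^2}.
\end{equation}
Along a characteristic, the error $m_s-u_s$ is amplified at the rate $m_s'$. The bound on $m_s'$ in \eqref{eq:ward} is exactly critical and would lead to a logarithm. We therefore keep track of $m_s'$ as well, and for this the bound on $m_s''$ turns out to be sufficient.

\begin{proof}[Proof of Proposition \ref{prop:conc}]
We call the given point $(s_1,z)$ and use $s\in[0,s_1]$ for the running time. In Steps 1 and 2 we assume that $v\le v_0:=b/50$.

\emph{Step 1. A process with no outward drift.} Put
\[
w=u_{s_1}(z),\qquad a=\Im w\ge\tfrac34b,\qquad z_s=z+(s_1-s)w,\qquad\eta_s=\Im z_s=\eta+a(s_1-s).
\]
The fixed point equation says that $m_0(z_0)=w$. The function $q_s=m_0'(z_0)/(1-sm_0'(z_0))$ satisfies $\partial_sq_s=q_s^2$, and $|q_s|\le1/T$ by \eqref{eq:ubounds}. The processes
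\[
D_s=m_s(z_s)-w,\qquad F_s=m_s'(z_s)-q_s
\]
start at $0$. By \eqref{eq:ito} and its derivative in $z$, with all functions evaluated at $z_s$,
\begin{align*}
\dd D_s&=(F_s+q_s)D_s\,\dd s-\tfrac1n\Tr(G_s^2\,\dd H_s),\\
\dd F_s&=\big((F_s+2q_s)F_s+m_s''D_s\big)\,\dd s-\tfrac2n\Tr(G_s^3\,\dd H_s).
\end{align*}
Consider the vector $V_s=(V^{(1)}_s,V^{(2)}_s)=(D_s,\frac18\eta_sF_s)\in\C^2=\R^4$. Its drift is
\[
B_s=\Big((F_s+q_s)V^{(1)}_s,\ \big(F_s+2q_s-a/\eta_s\big)V^{(2)}_s+\tfrac18\eta_sm_s''V^{(1)}_s\Big).
\]
Let $\theta$ be the first time at which $|V_s|=v$, with $\theta=s_1$ if there is none. Since $v\le a/32$, for $s\le\theta$ we have
\[
\Im m_s(z_s)\le2a,\qquad|F_s|\le\frac a{4\eta_s},\qquad\tfrac18\eta_s|m_s''|\le\frac a{2\eta_s},
\]
the last bound by \eqref{eq:ward}. So the Euclidean inner product of $V_s$ and $B_s$ satisfies
\[
V_s\cdot B_s\le\left(\frac a{4\eta_s}+\frac2T\right)|V_s|^2+\frac a{2\eta_s}|V^{(1)}_s||V^{(2)}_s|\le\left(\frac a{2\eta_s}+\frac2T\right)|V_s|^2.
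\]
The weight $\ee^{-2s/T}\sqrt{\eta_s}$ has logarithmic derivative $-\frac a{2\eta_s}-\frac2T$. Therefore, for $s\leq\theta$, the process
\[
Z_s=\ee^{-2s/T}\sqrt{\eta_s}\,V_s
\]
has a nonpositive inner product with its own drift.

\emph{Step 2. Small $v$.} Let $[Z]_s$ be the sum of the brackets of the four real coordinates of $Z$. By \eqref{eq:rules} and \eqref{eq:ward},
\[
[Z]_\theta\le\int_0^\theta\frac{\eta_s}{n^3}\left(\Tr|G_s|^4+\frac{\eta_s^2}{16}\Tr|G_s|^6\right)\dd s\le\int_0^{s_1}\frac{3a\,\dd s}{n^2\eta_s^2}\le\frac3{n^2\eta}.
\]
Following Pinelis \cite{Pin}, we use the smooth function $\Phi(Z)=\cosh(\lambda|Z|)$ with $\lambda>0$. Its gradient is a nonnegative multiple of $Z$, and its Hessian is at most $\lambda^2\Phi(Z)$ times the identity. By It\^o's formula and Step 1, the process $\Phi(Z_s)\exp(-\frac12\lambda^2[Z]_s)$, stopped at $\theta$, is a supermartingale. Hence
\[
\EE\cosh(\lambda|Z_\theta|)\le\exp\frac{3\lambda^2}{2n^2\eta}.
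\]
If $|D_{s_1}|\ge v$, then $|V_\theta|=v$ and so $|Z_\theta|\ge\ee^{-2}\sqrt\eta\,v$. Markov's inequality with the optimal $\lambda$ gives
\begin{equation}\label{eq:smallv}
\PP\big(|m_{s_1}(z)-u_{s_1}(z)|\ge v\big)\le2\exp\left(-\frac{(n\eta v)^2}{6\ee^4}\right),\qquad v\le v_0.
\end{equation}

\emph{Step 3. Large $v$.} Let $v_1=\max(6,4/r)$. For $v_0\le v\le v_1$ the proposition follows from \eqref{eq:smallv} at $v_0$, with a smaller $c$. Let $v>v_1$. Since $|u_{s_1}|\le2$, the event in question implies $|m_{s_1}(z)|\ge v/2$. It is thus empty unless $\eta v\le2$, which we now assume. Put $\tilde\eta=\eta v/v_1\in[\eta,r/2]$ and $\tilde z=\Re z+\ii\tilde\eta$, so that $(s_1,\tilde z)\in\mathcal D$. The bound on $m_s'$ in \eqref{eq:ward} shows that $y\mapsto y|m_{s_1}(\Re z+\ii y)|$ is nondecreasing. On our event we therefore have $|m_{s_1}(\tilde z)|\ge v_1/2\ge3$, and so $|m_{s_1}(\tilde z)-u_{s_1}(\tilde z)|\ge v_0$. By \eqref{eq:smallv} at $\tilde z$, the probability of this is at most $2\exp(-c(n\eta v)^2)$.
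\end{proof}

\section{Random initial points}\label{sec:random}

We now prove Theorem \ref{th:random}. The martingale $N_n$ is already understood, so it remains to analyze $\Lambda_n$ as a function of the initial points $\xi_j=\xi_j^{(n)}$. We take $U=\R$ and $\kappa=\min(\alpha,\gamma,\frac{1-\gamma}4)$, and write $\Delta=m_0-\msc$. The normalization is
\[
d_n=\begin{cases}n^{(1-\alpha)/2}\asymp\sqrt{n\ell},&\alpha\le\gamma,\\ n^{(1-\alpha+(2p+1)(\gamma-\alpha))/2}\asymp\sqrt{nT}\,(\ell/T)^{p+1},&\alpha>\gamma.\end{cases}
\]
If $\alpha>\gamma$, the vanishing of $\mu_0(f),\dots,\mu_{p-1}(f)$ means that $f=\varphi^{(p)}$ for a function $\varphi$ supported in $[-K,K]$. It satisfies $\int\varphi=(-1)^p\mu_p(f)/p!$.

\subsection{Regularity of the initial points}

\begin{lemma}\label{lem:good}
The event $\mathcal G$ on which \eqref{eq:H} holds satisfies $n\,\PP(\mathcal G^c)\to0$. Moreover, $\EE|\Delta(\zeta)|^2\le C/(nT)$ for every $\zeta$ in the region of \eqref{eq:H}.
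\end{lemma}

\begin{proof}
The variable $\Delta(\zeta)$ is the centered average of the independent variables $(\xi_j-\zeta)^{-1}$. These are bounded by $C/T$, and $\EE|\xi_j-\zeta|^{-2}=\Im\msc(\zeta)/\Im\zeta\le C/T$. This proves the second statement.

Bernstein's inequality (see \cite{McD}) states that if $n$ independent centered real variables have moduli and variances at most $M$, then their average exceeds $\eps\le1$ in modulus with probability at most $2\exp(-n\eps^2/3M)$. Applied to real and imaginary parts, it gives $\PP(|\Delta(\zeta)|>\frac12n^{-\kappa})\le4\exp(-cn^{(1-\gamma)/2})$. The region is convex and $|\Delta'|\le C/T^2\le n^2$ on it. A union bound over an $n^{-3}$-net with $\mathcal O(n^6)$ points proves the first statement.
\end{proof}

\subsection{Linearizing $\Lambda_n$}

Define
\[
\psi(x)=\big((2P_{bT+y_n}-P_{bT+2y_n})*g\big)(x+Tx_*),\qquad\Sigma_n=\sum_{j=1}^n\big(\psi(\xi_j)-\EE\psi(\xi_j)\big).
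\]

\begin{lemma}\label{lem:linear}
There are constants $c_n=\mathcal O(n)$ such that $\EE\big[1_{\mathcal G}|\Lambda_n-c_n-\Sigma_n|\big]=o(d_n)$.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem:u} also applies to $\msc$ in place of $m_0$. It then gives a non-random function $u_s^{\rm sc}$, and we let $c_n$ be the corresponding value of \eqref{eq:Lambda}. On $\mathcal G$, the contraction property yields $|u_s-u_s^{\rm sc}|\le\frac12|u_s-u_s^{\rm sc}|+|\Delta(z+su_s^{\rm sc})|$. By Lemma \ref{lem:good},
\begin{equation}\label{eq:uusc}
\EE\big[1_{\mathcal G}|u_s(z)-u_s^{\rm sc}(z)|\big]\le\frac C{\sqrt{nT}},\qquad(s,z)\in\mathcal D.
\end{equation}
Let $y\in\{y_n,2y_n\}$, and let $z$ be within distance $bT/2$ of $I+\ii y$. For $0\le s\le T$ the point $z_s=z+(T-s)w_*$ satisfies $(s,z_s)\in\mathcal D$ and $|z_s-x_*|\le Cn^{-\kappa}$. Integrating \eqref{eq:burgers} along this line, for both $u$ and $u^{\rm sc}$, we obtain
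\[
u_T(z)=u_T^{\rm sc}(z)+\Delta(z+Tw_*)+J'(z),\qquad J(z)=\frac12\int_0^T\big[(u_s-u_s^{\rm sc})(u_s+u_s^{\rm sc}-2w_*)\big](z_s)\,\dd s.
\]
When we insert this into \eqref{eq:Lambda}, the first two terms produce $c_n$ and $\Sigma_n$. For the third, \eqref{eq:ubounds}, \eqref{eq:uusc} and Cauchy's formula give
\[
n\,\EE\big[1_{\mathcal G}|J^{(k)}(x+\ii y)|\big]\le C_k\,n^{-\kappa}\sqrt{nT}\;T^{-k},\qquad x\in I,\ k\ge0.
\]
If $\alpha\le\gamma$, we write $\int gJ'=-\int g'J$ and get a contribution $\mathcal O(n^{-\kappa}\sqrt{nT})$. If $\alpha>\gamma$, we write $\int gJ'=(-\ell)^p\int\varphi((x-E)/\ell)J^{(p+1)}(x+\ii y)\,\dd x$ and get $\mathcal O(n^{-\kappa}\sqrt{nT}(\ell/T)^{p+1})$. In both cases the contribution is $o(d_n)$.
\end{proof}

\begin{lemma}\label{lem:iid}
We have $\Sigma_n/d_n\to N(0,S)$ in distribution, where $S$ equals $\frac b\pi\|f\|_2^2$ if $\alpha<\gamma$, $\frac b\pi\|P_\tau*f\|_2^2$ if $\alpha=\gamma$, and $S_p(f)$ if $\alpha>\gamma$.
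\end{lemma}

\begin{proof}
Define the width $l$ and the height $h$ by $l=\ell$, $h=1$ if $\alpha\le\gamma$, and by $l=bT$, $h=(\ell/l)^{p+1}$ if $\alpha>\gamma$. Put $\psi_n(x)=h^{-1}\psi(E-Tx_*+lx)$ and $\theta_k=(bT+ky_n)/l$.

If $\alpha\le\gamma$, then $\psi_n=(2P_{\theta_1}-P_{\theta_2})*f$. This converges pointwise to $\psi_\infty=f$ for $\alpha<\gamma$ and to $\psi_\infty=P_\tau*f$ for $\alpha=\gamma$. If $\alpha>\gamma$, then $\theta_k\to1$, and $p$ integrations by parts give
\[
\psi_n(x)=\int\varphi(v)\big(2P_{\theta_1}^{(p)}-P_{\theta_2}^{(p)}\big)(x-\ell v/l)\,\dd v\to\psi_\infty(x):=\frac{(-1)^p\mu_p(f)}{p!}P_1^{(p)}(x).
\]
In all cases $|\psi_n(x)|\le C/(1+x^2)$. The semi-circle density is bounded, continuous and equal to $b/\pi$ at $x_*$. Hence $\EE\psi(\xi_1)=\mathcal O(hl)$, and by dominated convergence
\[
\Var\Sigma_n=nlh^2\left(\frac b\pi\|\psi_\infty\|_2^2+o(1)\right).
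\]
The ratio $nlh^2/d_n^2$ tends to $1$ if $\alpha\le\gamma$ and to $\tau^{-2p-1}$ if $\alpha>\gamma$. Also
\[
\|P_1^{(p)}\|_2^2=\frac1{2\pi}\int\omega^{2p}\ee^{-2|\omega|}\,\dd\omega=\frac{(2p)!}{2\pi\,4^p}.
\]
Thus $\Var(\Sigma_n/d_n)\to S$. The summands of $\Sigma_n/d_n$ are independent and bounded by $C/\sqrt{nl}\to0$, so Lindeberg's theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:random}}

\begin{proof}
On $\mathcal G$ we apply Proposition \ref{prop:decomp} conditionally on the initial points, and off $\mathcal G$ we set $N_n=0$. Since $Y_n(f)$, $c_n$ and $\Sigma_n$ are always $\mathcal O(n)$, Lemmas \ref{lem:good} and \ref{lem:linear} give $\EE|Y_n(f)-c_n-\Sigma_n-N_n|=o(1+d_n)$. Both $\Sigma_n$ and $N_n$ are centered, and therefore
\[
\EE\big|\overline Y_n-\Sigma_n-N_n\big|=o(1+d_n).
\]
By Theorem \ref{th:main} and Proposition \ref{prop:decomp}, the conditional characteristic function of $N_n$ given the initial points converges to that of $N(0,\sigma^2)$, uniformly on $\mathcal G$. As $\Sigma_n$ is a function of the initial points, Lemma \ref{lem:iid} shows that $(\Sigma_n/d_n,N_n)$ converges in distribution to a pair of independent variables with laws $N(0,S)$ and $N(0,\sigma^2)$.

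If $\alpha\le\gamma$ or $\gamma<\alpha<\alpha_p$, then $d_n\to\infty$ and $\overline Y_n/d_n\to N(0,S)$. If $\alpha=\alpha_p$, then $d_n=1$ and $\overline Y_n\to N(0,S+\sigma^2)$. If $\alpha>\alpha_p$, then $d_n\to0$ and $\overline Y_n\to N(0,\sigma^2)$. In the last two cases $\sigma^2=\sigma_\infty(f)^2$, because $\alpha_p>\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bia} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{Bou} P.~Bourgade, \emph{Extreme gaps between eigenvalues of Wigner matrices}, J. Eur. Math. Soc. 24 (2022), 2823--2873.

\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022), 1017--1079.

\bibitem{Ca} T.~Cabanal-Duvillard, \emph{Fluctuations de la loi empirique de grandes matrices al\'eatoires}, Ann. Inst. H. Poincar\'e Probab. Statist. 37 (2001), 373--402.

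\bibitem{DJ} M.~Duits and K.~Johansson, \emph{On mesoscopic equilibrium for linear statistics in Dyson's Brownian motion}, Mem. Amer. Math. Soc. 255 (2018), no. 1222. Numbering and formulas refer to arXiv:1312.4295.

\bibitem{Dyson} F.J.~Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. 3 (1962), 1191--1198.

\bibitem{HK} J.~Henheik and A.~Knowles, \emph{Bernoulli flow for Erd\H{o}s--R\'enyi graphs}, arXiv:2609.15566.

\bibitem{HL} J.~Huang and B.~Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields 175 (2019), 209--253.

\bibitem{Isr} S.~Israelsson, \emph{Asymptotic fluctuations of a particle system with singular interaction}, Stochastic Process. Appl. 93 (2001), 25--56.

\bibitem{LLS} B.~Landon, P.~Lopatto and P.~Sosoe, \emph{Single eigenvalue fluctuations of general Wigner-type matrices}, arXiv:2105.01178.

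\bibitem{LSY} B.~Landon, P.~Sosoe and H.-T.~Yau, \emph{Fixed energy universality of Dyson Brownian motion}, Adv. Math. 346 (2019), 1137--1332.

\bibitem{McD} C.~McDiarmid, \emph{Concentration}, in: Probabilistic methods for algorithmic discrete mathematics, Algorithms Combin. 16, Springer, Berlin, 1998, 195--248.

\bibitem{Pas} L.A.~Pastur, \emph{On the spectrum of random matrices}, Theoret. and Math. Phys. 10 (1972), 67--74.

\bibitem{Pin} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994), 1679--1706.

\bibitem{RS} L.C.G.~Rogers and Z.~Shi, \emph{Interacting Brownian particles and the Wigner law}, Probab. Theory Related Fields 95 (1993), 555--570.

\bibitem{vSW} P.~von Soosten and S.~Warzel, \emph{Random characteristics for Wigner matrices}, Electron. Commun. Probab. 24 (2019), no. 75.

\bibitem{SW} P.~Sosoe and P.~Wong, \emph{Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices}, Adv. Math. 249 (2013), 37--87.

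\end{thebibliography}
\end{document}
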